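\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Thin obstacle-type problems without monotonicity formulas]{On thin obstacle-type problems for the bi-Laplacian: a proof without monotonicity formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the regularity theorem and the blow-up theorem of Danielli and Gravina for a weighted bi-Laplace equation with a nonlinear Neumann condition. Regularity is read off from two explicit kernels. The blow-up theorem follows from a first-order differential inequality for the spherical harmonic coefficients of the solution, and no monotonicity formula is needed. The argument also covers degenerate weights, gives a rate of convergence, and shows that the frequency is always finite.
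\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We are concerned with the behavior near $\{y=0\}$ of weak solutions to
\begin{equation}\label{bil}
\left\{
\begin{array}{rll}
\Delta_b^2u= & 0 & \text{in } B_1^+,\\[2pt]
\partial_y^bu= & 0 & \text{on } B_1',\\[2pt]
\partial_y^b\Delta_bu= & f(\cdot,u) & \text{on } B_1'.
\end{array}
\right.
\end{equation}
Points are written $X=(x,y)\in\RR^n\times\RR$ with $n\ge2$, the parameter $b$ lies in $(-1,1)$, and
\[
\Delta_bw\coloneqq y^{-b}\operatorname{div}(y^b\nabla w),\qquad \partial_y^bw\coloneqq y^b\partial_yw .
\]
The ball $B_r\subset\RR^{n+1}$ has upper half $B_r^+$, which is bounded by the half-sphere $S_r^+$ and the flat disc $B_r'$. Our results are local, so nothing is prescribed on $S_1^+$. Weak solutions are defined in Definition~\ref{def}, and we always write $v\coloneqq\Delta_bu$ and $U\coloneqq(u,v)$. The model nonlinearity is $f=\lambda_-(u^-)^{p-1}-\lambda_+(u^+)^{p-1}$, for which \eqref{bil} is a two-phase problem of thin obstacle type.

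\subsection{Motivation and previous works}
Problem \eqref{bil} is the local form of an equation for $(-\Delta)^s$ with $s=(3-b)/2\in(1,2)$, by Yang's higher-order version \cite{Y} of the Caffarelli--Silvestre extension \cite{CS}. Felli and Ferrero classified the blow-ups of solutions for $f=0$ in \cite{FF1}, and for $b=0$ and $f=h(x)u$ with $h\in C^1$ in \cite{FF2}. Danielli and Haj Ali \cite{DH} studied the two-phase nonlinearity for $b=0$. These works rely on Almgren-type monotonicity formulas. Garc\'ia-Ferrero and R\"uland \cite{GR} used Carleman estimates instead, and proved strong unique continuation for higher-order fractional equations with rough potentials.

The general problem was treated by Danielli and Gravina \cite{DG}. They obtain regularity from a Lax--Milgram argument, a Moser iteration for the pair $(u,v)$, and the Schauder theory of \cite{STV}. Their blow-up analysis uses second-order Sobolev estimates, a Rellich identity, the almost-monotonicity of the frequency
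\[
N_0^{X_0}(r)\coloneqq\frac{r\int_{B_r^+(X_0)}y^b|\nabla U|^2\,dX}{\int_{S_r^+(X_0)}y^b|U|^2\,d\Hh^n},\qquad X_0\in B_1',
\]
a compactness argument, and functionals of Weiss and Monneau type. It requires $b\le0$, and it leaves open whether the frequency can be infinite. Our purpose is to prove the two main theorems of \cite{DG} with none of these tools.

\subsection{Statement of the main results}
We use the following assumptions, in which $M>0$ is arbitrary.
\begin{enumerate}[label=(H.\arabic*),ref=H.\arabic*]
\item\label{H1} $f$ is Carath\'eodory and $|f(x,\zeta)|\le C(1+|\zeta|^{p-1})$, where $p\ge1$ and $(n-3+b)p<2n$.
\item\label{H2} $f$ is Lipschitz on $B_1'\times[-M,M]$.
\item\label{H3} $|f(x,\zeta)|\le C_M|\zeta|$ for $|\zeta|\le M$.
\item\label{H4} \eqref{H2} holds, and $|\nabla_xf(x,\zeta)|\le C_M|\zeta|$ for a.e.\ $x$ and all $|\zeta|\le M$.
\end{enumerate}
For $\sigma=j+\alpha$ with $j\in\NN\cup\{0\}$ and $0<\alpha<1$ we write $C^\sigma$ for $C^{j,\alpha}$. H\"older spaces on $B_r^+$ are understood up to the boundary. Throughout,
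\begin{equation}\label{exponents}
\sigma\in(0,1-b]\setminus\{1\},\qquad 0<\beta<\min\{1,1+b\},\qquad 0<\delta<\min\{1,1-b\}
\end{equation}
are arbitrary.

\begin{thm}\label{reg}
Assume \eqref{H1}, and let $u$ be a weak solution to \eqref{bil}. Then, for every $r<1$,
\[
u\in C^{2+\sigma}(B_r^+),\qquad v\in C^\sigma(B_r^+)\cap H^1(B_r^+;y^b).
\]
If \eqref{H2} also holds, then $\nabla_xv\in C^\sigma(B_r^+)$ and $\partial_y^bv\in C^{0,\beta}(B_r^+)$. If moreover $b=0$, then $(u,v)\in C^{3,\beta}(B_r^+)\times C^{1,\beta}(B_r^+)$.
\end{thm}

Let $\Pp_k$ be the space of homogeneous polynomials $P$ of degree $k$ that are even in $y$ and satisfy $\Delta_bP=0$.

\begin{thm}\label{BU}
Assume \eqref{H1} and \eqref{H3}, and let $u\not\equiv0$ be a weak solution to \eqref{bil}. For every $X_0\in B_1'$ there are an integer $\mu\ge0$ and $P,Q\in\Pp_\mu$, not both zero, such that
\[
\lim_{r\to0^+}N_0^{X_0}(r)=\mu
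\]
and, for every $R>0$,
\begin{equation}\label{conv}
\frac{U(X_0+r\,\cdot)}{r^\mu}-(P,Q)=O(r^\delta)\quad\text{in } H^1(B_R^+;y^b)\text{ and in } C^\sigma(B_R^+)
\end{equation}
as $r\to0^+$. If $b=0$ and \eqref{H4} holds, the same is true in $C^{1,\alpha}(B_R^+)$ for every $\alpha\in(0,1)$.
\end{thm}

These statements contain Theorems 1.2 and 1.3 of \cite{DG}. Indeed, it is assumed there that
\[
p<p^\#\coloneqq1+\frac{n}{n-1+b}\cdot\frac{n+1+b^+}{n-1+b^+}.
\]
If $n-3+b\le0$, then \eqref{H1} places no upper bound on $p$. Otherwise the last factor is at most $\frac{n-1+b}{n-3+b}$, so that $p^\#\le1+\frac{n}{n-3+b}<\frac{2n}{n-3+b}$. The remaining hypotheses of \cite[Theorem 1.3]{DG} imply \eqref{H3} and \eqref{H4}. Finally, for $b<0$ one can take $\sigma>1$ in \eqref{conv}, which gives convergence in $C^{1,\alpha}$.

The idea behind Theorem~\ref{BU} is the following. Let $z(r)$ be the sequence of spherical harmonic coefficients of $U(X_0+r\,\cdot)$. Green's formula gives $rz'=\Lambda z+e$, where $\Lambda$ multiplies a coefficient of degree $k$ by $k$. We normalize the coefficients so that $u$ is measured in $H^1$ and $v$ in $L^2$. With this choice, Bessel's inequality gives $|e|\le Cr^{1-b}|z|$. The equation can then be integrated, and the gaps between the integers force $r^{-\mu}z(r)$ to have a nonzero limit for some $\mu$.

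Several ingredients come from elsewhere. The use of spectral gaps for differential inequalities in Hilbert space goes back to Lax \cite{L} and Agmon and Nirenberg \cite{AN}, and Lemma~\ref{ode} is an elementary case of their theory. Polynomial expansions at a zero of finite order go back to Bers \cite{B}. Fourier coefficients on the half-sphere appear in \cite{FaF,FF1,FF2}, where they identify the blow-up after a monotonicity formula has been proved. The spectral gap on the half-sphere also underlies the Carleman estimates of \cite{GR}. Splitting a solution into a potential and a smooth remainder is classical; Prasad \cite{P} recently used it for unique continuation when $0<s<1$. Our contribution is the reduction of \eqref{bil} to a closed first-order inequality, which takes the place of the monotonicity and compactness arguments.

\subsection{Outline of the paper}
Section~\ref{sec:pre} fixes the notion of solution and proves two lemmas on the homogeneous Neumann problem. Theorem~\ref{reg} is proved in Section~\ref{sec:reg}. The differential inequality is integrated in Section~\ref{sec:ode}, and Theorem~\ref{BU} is deduced in Section~\ref{sec:bu}. Section~\ref{sec:fb}, which is not needed for the main theorems, applies them to the free boundary.

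\section{Preliminary results}\label{sec:pre}

\subsection{Weighted Sobolev spaces and weak solutions}
Set $m\coloneqq n+1+b>2$ and
\[
\langle w,\phi\rangle\coloneqq\int_{S_1^+}y^bw\phi\,d\Hh^n,\quad
(w,\phi)_0\coloneqq\int_{B_1^+}y^bw\phi\,dX,\quad
(w,\phi)_1\coloneqq2\int_{B_1^+}y^b\nabla w\cdot\nabla\phi\,dX+m\langle w,\phi\rangle .
\]
The norms of the last two products are denoted by $\|\cdot\|_0$ and $\|\cdot\|_1$. A \emph{test function} in $B_r$ is a function $\phi\in C_c^\infty(B_r)$ that is even in $y$. For such a function, $\phi_y/y$ and $\Delta_b\phi$ are smooth.

We use the following standard facts on $H^1(B_1^+;y^b)$; see \cite{K} and \cite[Section 2]{FaF}. The trace maps into $L^2(B_1')$ and $L^2(S_1^+;y^b)$ are bounded, and $w(\cdot,y)\to w(\cdot,0)$ in $L^2_{\rm loc}(B_1')$ as $y\to0^+$. The norm $\|\cdot\|_1$ is equivalent to the usual one. Smooth even functions are dense, and every function with zero trace on $S_1^+$ is a limit of test functions in $B_1$.

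\begin{definition}\label{def}
Let $w,F\in L^2(B_r^+;y^b)$ and $g\in L^1(B_r')$. We say that $w$ \emph{has data} $(F,g)$ in $B_r^+$ if
\begin{equation}\label{weak}
\int_{B_r^+}y^bw\,\Delta_b\phi\,dX=\int_{B_r^+}y^bF\phi\,dX+\int_{B_r'}g\phi\,dx
\end{equation}
for every test function $\phi$ in $B_r$. A \emph{weak solution} to \eqref{bil} is a function $u\in H^1(B_1^+;y^b)$, with trace in $L^p(B_1')$ and $v=\Delta_bu\in L^2(B_1^+;y^b)$, such that $u$ has data $(v,0)$ and $v$ has data $(0,f(\cdot,u))$.
\end{definition}

Thus \eqref{weak} expresses $\Delta_bw=F$ and $\partial_y^bw=g$. If $w\in H^1(B_r^+;y^b)$, its left-hand side equals $-\int y^b\nabla w\cdot\nabla\phi$. The solutions of \cite[Definition 3.1]{DG} satisfy Definition~\ref{def}, the condition $\partial_y^bu=0$ being read in the weak sense, as it is in \cite[Section 4]{DG}.

\subsection{The homogeneous Neumann problem}
The first lemma is a version of Weyl's lemma. For $H^1$ solutions it is contained in \cite{STV}. We need it for $L^2$ solutions, and we give a direct proof.

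\begin{lem}\label{weyl}
Let $h$ have data $(F,0)$ in $B_r^+$. If the even extension of $F$ is smooth in $B_r$, so is that of $h$.
\end{lem}

\begin{proof}
The classical Weyl lemma applies where $y>0$. We may therefore work in a cylinder $\mathcal C=B'_\rho(x_0)\times(0,\rho)$ whose closure lies in $B_r$.

\noindent\textbf{Step 1:} Suppose that $\partial_x^\gamma h\in L^2(\mathcal C;y^b)$ for every multi-index $\gamma$, and put $G\coloneqq F-\Delta_xh$. By the Sobolev embedding in $x$, each function $t\mapsto t^b\sup_x|\partial_x^\gamma G(x,t)|$ is integrable on $(0,\rho)$. Since $(y^bh_y)_y=y^bG$, we have
\[
y^bh_y=c(x)+\int_0^yt^bG(x,t)\,dt
\]
with $c$ bounded. In particular $|h_y|\le Cy^{-b}$, and $h$ is bounded. Green's formula on $\{y>\e\}$, with $\e\to0$, shows that $h$ has data $(F,c)$. Hence $c=0$ and
\begin{equation}\label{hy}
h_y(x,y)=y\int_0^1t^bG(x,ty)\,dt .
\end{equation}
It follows that $|\partial_x^\gamma h_y|\le C_\gamma y^{-b}$, so every $\partial_x^\gamma h$ has a continuous even extension, and \eqref{hy} holds for the extensions. If all the $\partial_x^\gamma h$ are of class $C^k$, then by \eqref{hy} they are of class $C^{k+1}$. Hence $h$ is smooth.

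\noindent\textbf{Step 2:} In general, Step 1 applies to the mollifications $h_\e$ of $h$ in the variable $x$, which are therefore smooth and even. Apply Caccioppoli's inequality
\[
\int y^b\eta^2|\nabla w|^2\le C_\eta\int_{\operatorname{supp}\eta}y^b\big(w^2+(\Delta_bw)^2\big)
\]
to $w=\partial_x^\gamma h_\e$, by induction on $|\gamma|$. This bounds each $\partial_x^\gamma h_\e$ in $L^2(y^b)$ on smaller cylinders, uniformly in $\e$. So $h$ itself satisfies the assumption of Step 1 there.
\end{proof}

Integration by parts and Euler's identity give
\begin{equation}\label{euler}
\int_{B_1^+}y^b\nabla w\cdot\nabla P\,dX=k\langle w,P\rangle\qquad\text{for } P\in\Pp_k,\ w\in H^1(B_1^+;y^b).
\end{equation}
The next lemma is proved as for ordinary spherical harmonics \cite[Chapter 5]{ABR}.

\begin{lem}\label{basis}
The space $L^2(S_1^+;y^b)$ has an orthonormal basis $\{P_j\}$ with $P_j\in\Pp_{k_j}$.
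\end{lem}

\begin{proof}
By \eqref{euler} the spaces $\Pp_k$ are mutually orthogonal. The map $q\mapsto\Delta_b((1-|X|^2)q)$ sends the polynomials that are even in $y$ and of degree at most $k$ to themselves. It is injective, by integration by parts, and hence onto. So every even polynomial agrees on $S_1^+$ with an even polynomial annihilated by $\Delta_b$, that is, with an element of $\sum_k\Pp_k$. The Stone--Weierstrass theorem shows that this sum is dense.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}
Define $c_0>0$ by $1/c_0=(m-2)\int_{S_1^+}y^b\,d\Hh^n$, and let
\[
\Gamma(X)\coloneqq-c_0|X|^{2-m},\qquad
K(X)\coloneqq\begin{cases}\dfrac{|X|^2\,\Gamma(X)}{2(4-m)}&\text{if } m\ne4,\\[8pt] -\dfrac{c_0}{2}\log|X|&\text{if } m=4.\end{cases}
\]
Away from the origin, $\Delta_b\Gamma=0$ and $\Delta_bK=\Gamma$. For a test function $\phi$, Green's formula on $\{|X|>\e\}$ gives, in the limit,
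\begin{equation}\label{fund}
\int_{\RR^{n+1}_+}y^b\,\Gamma\Delta_b\phi\,dX=\phi(0),\qquad
\int_{\RR^{n+1}_+}y^bK\Delta_b\phi\,dX=\int_{\RR^{n+1}_+}y^b\,\Gamma\phi\,dX .
\end{equation}
Convolutions are taken in $x$ only, so that $(\Gamma*g)(X)=\int_{\RR^n}\Gamma(x-\xi,y)g(\xi)\,d\xi$.

If $p\ge2$, the condition $(n-3+b)p<2n$ allows us to fix $\kappa$ with
\begin{equation}\label{kappa}
1-\frac2p<\kappa<\min\Big\{1,\frac{3-b}{n}\Big\}.
\end{equation}

\begin{lem}\label{rep}
Let $p\ge2$ satisfy $(n-3+b)p<2n$, and let $g\in L^{p'}(B_1')$. Let $r<\rho<1$, and let $\eta\in C_c^\infty(B_1')$ equal $1$ on $B_\rho'$. If $v$ has data $(0,g)$ in $B_1^+$, then
\[
v=\Gamma*(\eta g)+h_v,\qquad \|h_v\|_{C^k(B_r)}\le C_k\big(\|v\|_0+\|g\|_{L^{p'}}\big).
\]
If in addition $u$ has data $(v,0)$, then
\[
u=K*(\eta g)+h_u,\qquad \|h_u\|_{C^k(B_r)}\le C_k\big(\|u\|_0+\|v\|_0+\|g\|_{L^{p'}}\big).
\]
Here $h_u$ and $h_v$ are smooth and even in $B_\rho$, and $k$ is arbitrary.
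\end{lem}

\begin{proof}
Let $\theta\coloneqq(n\kappa/2-1+b)^+$, so that $2\theta<1+b$. On bounded sets,
\[
|K|+|\Gamma|\le C|X|^{1-b-n}\le Cy^{-\theta}|x|^{n\kappa/2-n}.
\]
By \eqref{kappa}, the last factor lies in $L^s(B_2')$ for $1/s=1/2+1/p$. Young's inequality therefore bounds the $L^2(B_1')$ norm of both potentials at height $y$ by $Cy^{-\theta}\|g\|_{L^{p'}}$. Hence their $\|\cdot\|_0$ norms are at most $C\|g\|_{L^{p'}}$.

By \eqref{fund} and Fubini's theorem, $h_v$ has data $(0,0)$ and $h_u$ has data $(h_v,0)$ in $B_\rho^+$. Both are smooth by Lemma~\ref{weyl}. The functions $h_v$ with this property form a closed subspace of $L^2(B_\rho^+;y^b)$, and the pairs $(h_u,h_v)$ form a closed subspace of its square. The estimates follow from the closed graph theorem.
\end{proof}

\begin{prop}\label{bdd}
Under \eqref{H1}, the trace of a weak solution $u$ is locally bounded in $B_1'$.
\end{prop}

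\begin{proof}
If $p<2$ we may replace $p$ by $2$, since the trace lies in $L^2(B_1')$. Apply Lemma~\ref{rep} with $g=f(\cdot,u)\in L^{p'}(B_1')$ and let $y\to0^+$. Since $K(\cdot,y)\to K(\cdot,0)$ in $L^1(B_2')$, we get
\[
u(\cdot,0)=K(\cdot,0)*(\eta g)+h_u(\cdot,0)\quad\text{on } B_\rho',
\]
for any $\rho<1$. By \eqref{kappa}, $K(\cdot,0)\in L^{1/(1-\kappa)}(B_2')$. Suppose that $u(\cdot,0)\in L^q_{\rm loc}(B_1')$ with $q\ge p$. Then $\eta g\in L^{q/(p-1)}$, and Young's inequality gives $u(\cdot,0)\in L^{\tilde q}_{\rm loc}(B_1')$, where
\[
\frac1{\tilde q}=\Big(\frac{p-1}{q}-\kappa\Big)^+\le\Big(\frac1q-\Big[\kappa-1+\frac2p\Big]\Big)^+ .
\]
The number in square brackets is positive and independent of $q$. Starting from $q=p$, we reach $q=\infty$ in finitely many steps.
\end{proof}

The remaining estimates are linear.

\begin{prop}\label{lin}
Let $g\in L^\infty(B_1')$, let $v$ have data $(0,g)$ in $B_1^+$, and let $r<1$. The following hold with constants that do not depend on $u$, $v$ or $g$.
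\begin{itemize}
\item[$(i)$] $\|v\|_{C^\sigma(B_r^+)}+\|v\|_{H^1(B_r^+;y^b)}\le C(\|v\|_0+\|g\|_{L^\infty})$.
\item[$(ii)$] If $u$ has data $(v,0)$, then $\|u\|_{C^{2+\sigma}(B_r^+)}\le C(\|u\|_0+\|v\|_0+\|g\|_{L^\infty})$.
\item[$(iii)$] If $g$ is Lipschitz, then $\|\nabla_xv\|_{C^\sigma(B_r^+)}+\|\partial_y^bv\|_{C^{0,\beta}(B_r^+)}\le C(\|v\|_0+\|g\|_{C^{0,1}})$.
\end{itemize}
\end{prop}

\begin{proof}
Use Lemma~\ref{rep} with $p=2$. The terms $h_u$ and $h_v$ satisfy all the stated bounds; for $(iii)$, note that $\partial_y^bh_v$ is $y^{1+b}$ times the smooth function $\partial_yh_v/y$. It remains to estimate the potentials.

\noindent\textbf{Step 1:} Write $\sigma=j+\alpha$. Let $k$ be a derivative of $\Gamma$ of order at most $j$, or of $K$ of order at most $j+2$. Since $\sigma\le1-b$, we have $|k|+|\nabla k|\le C|X|^{\alpha-1-n}$ on bounded sets. So $w\coloneqq k*(\eta g)$ satisfies, in $B_3^+$,
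\begin{equation}\label{grad}
|w|+|\nabla w|\le C\|g\|_{L^\infty}\int_{\RR^n}(|\xi|^2+y^2)^{\frac{\alpha-1-n}2}\,d\xi=C\|g\|_{L^\infty}\,y^{\alpha-1}.
\end{equation}
Join two points of $B_1^+$ at distance $\ell$ by moving up a distance $\ell$, then across, then down. Integrating \eqref{grad} along this path gives $\|w\|_{C^{0,\alpha}(B_1^+)}\le C\|g\|_{L^\infty}$. This proves the H\"older bounds in $(i)$ and $(ii)$. The $H^1$ bound follows from \eqref{grad} with $k=\Gamma$ and $(1-b)/2<\alpha<\min\{1,1-b\}$.

\noindent\textbf{Step 2:} If $g$ is Lipschitz, Step 1 applies to $\nabla_x(\Gamma*(\eta g))=\Gamma*\nabla(\eta g)$. Moreover, a change of variables gives
\[
\partial_y^b(\Gamma*(\eta g))(x,y)=c_0(m-2)\int_{\RR^n}\frac{(\eta g)(x-y\xi)}{(1+|\xi|^2)^{m/2}}\,d\xi .
\]
As a function of $(x,y)$, the numerator has $C^{0,\beta}$ norm at most $C(1+|\xi|)^\beta\|g\|_{C^{0,1}}$. Since $m-\beta>n$, this proves $(iii)$.
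\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
By Proposition~\ref{bdd}, $g=f(\cdot,u)$ is locally bounded. Proposition~\ref{lin} $(i)$ and $(ii)$, applied in $B_\rho^+$ with $r<\rho<1$, give the first assertion. Under \eqref{H2} the function $g$ is then locally Lipschitz, and $(iii)$ gives the second.

If $b=0$, the second assertion says that $v\in C^{1,\beta}$. Locally, $u_{x_i}$ has data $(v_{x_i},0)$ and $v_{x_i}$ has data $(0,g_{x_i})$, so $u_{x_i}\in C^{2,\beta}$ by $(ii)$. Finally $u_{yy}=v-\Delta_xu\in C^{1,\beta}$, and hence $u\in C^{3,\beta}$.
\end{proof}

\section{A differential inequality}\label{sec:ode}
Let $(k_i)$ be a sequence of nonnegative integers that takes each value finitely often. We write $|\cdot|$ for the norm of $\ell^2$, and $\Pi_{>\tau}$ for the projection onto the coordinates with $k_i>\tau$.

\begin{lem}\label{ode}
Let $0<\e\le1$, and let $z\colon(0,1]\to\ell^2$ be bounded, with $z(1)\ne0$. Suppose that the coordinates of $z$ are locally absolutely continuous and that, for a.e.\ $r$,
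\[
rz_i'(r)=k_iz_i(r)+e_i(r),\qquad |e(r)|\le\tfrac18r^\e|z(r)| .
\]
Then there are an integer $\mu\ge0$ and a vector $a\ne0$, supported in $\{i:k_i=\mu\}$, such that $z(r)=r^\mu a+O(r^{\mu+\e'})$ for every $\e'<\e$.
\end{lem}

\begin{proof}
\textbf{Step 1:} Let $\tau>0$ with $d\coloneqq\operatorname{dist}(\tau,\mathbb Z)>0$, and suppose that $|e(r)|\le Ar^\tau$. Integrating $(r^{-k_i}z_i)'=r^{-k_i-1}e_i$ gives, for suitable constants $a_i$,
\[
z_i(r)=\begin{cases}
\displaystyle a_ir^{k_i}+\int_0^r\Big(\frac rt\Big)^{k_i}e_i(t)\,\frac{dt}t&\text{if } k_i<\tau,\\[10pt]
\displaystyle z_i(1)r^{k_i}-\int_r^1\Big(\frac rt\Big)^{k_i}e_i(t)\,\frac{dt}t&\text{if } k_i>\tau.
\end{cases}
\]
The factor $(r/t)^{k_i}$ is at most $(r/t)^{\tau-d}$ in the first line and at most $(r/t)^{\tau+d}$ in the second. By Minkowski's inequality, each of the two families of integrals has $\ell^2$ norm at most $Ar^\tau/d$. Hence
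\begin{equation}\label{key}
|z(r)-T(r)|\le\Big(|\Pi_{>\tau}z(1)|+\frac{2A}d\Big)r^\tau,
\end{equation}
where $T(r)=\sum_{k<\tau}r^ka^{(k)}$ and each $a^{(k)}$ is supported in $\{i:k_i=k\}$.

\noindent\textbf{Step 2:} Let $\mu\coloneqq\sup\{\tau\ge0:z(r)=O(r^\tau)\}$, and suppose that $\mu=\infty$. For $\tau\in\NN+\frac12$, the number $M\coloneqq\sup_rr^{-\tau}|z(r)|$ is finite, and \eqref{key} holds with $A=M/8$ and $d=1/2$. The polynomial $T$ is then $O(r^\tau)$, so it vanishes. Thus $M\le|\Pi_{>\tau}z(1)|+M/2$, and
\[
|z(1)|\le M\le2|\Pi_{>\tau}z(1)| .
\]
Letting $\tau\to\infty$ gives $z(1)=0$, a contradiction. So $\mu<\infty$.

\noindent\textbf{Step 3:} Let $\tau\in(\mu,\mu+\e)$ be any non-integer. Then $e(r)=O(r^\tau)$, so \eqref{key} applies. Since $z$ is not $O(r^\tau)$, the polynomial $T$ is not zero. If $r^ka$ is its lowest nonzero term, then $r^{-k}z(r)\to a$, and therefore $k=\mu$. Since $\tau<\mu+1$, there is no other term.
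\end{proof}

\section{Homogeneous blow-up solutions}\label{sec:bu}
Let $\{P_j\}$ be the basis of Lemma~\ref{basis}, and set $\omega_j\coloneqq(2k_j+m)^{1/2}$. From \eqref{euler} and from polar coordinates we get
\[
(w,P_j)_1=\omega_j^2\langle w,P_j\rangle,\qquad (P_i,P_j)_0=\omega_j^{-2}\langle P_i,P_j\rangle .
\]
Therefore
\begin{equation}\label{ON}
\{P_j/\omega_j\}\text{ is orthonormal for }(\cdot,\cdot)_1,\qquad
\{\omega_jP_j\}\text{ is orthonormal for }(\cdot,\cdot)_0 .
\end{equation}
For $w\in H^1(B_1^+;y^b)$, the function $\widehat w\coloneqq\sum_j\langle w,P_j\rangle P_j$ is the $(\cdot,\cdot)_1$-orthogonal projection of $w$ onto the closed span of the $P_j$. By Lemma~\ref{basis}, $w-\widehat w$ has zero trace on $S_1^+$, and so
\begin{equation}\label{proj}
\|w-\widehat w\|_1^2=(w,w-\widehat w)_1=2\int_{B_1^+}y^b\nabla w\cdot\nabla(w-\widehat w)\,dX .
\end{equation}
Pairs of functions are measured in the norm $\|(w_1,w_2)\|\coloneqq(\|w_1\|_1^2+\|w_2\|_0^2)^{1/2}$.

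\begin{proof}[Proof of Theorem~\ref{BU}]
Translate $X_0$ to the origin. Put $g\coloneqq f(\cdot,u)$, and write $w_r\coloneqq w(r\,\cdot)$ for any function $w$ and small $r>0$. By Theorem~\ref{reg}, $u_r$ and $v_r$ belong to $H^1(B_1^+;y^b)$, and $\|U_r\|$ stays bounded as $r\to0^+$. By scaling and \eqref{H3},
\begin{equation}\label{scaled}
u_r\text{ has data }(r^2v_r,0),\qquad v_r\text{ has data }(0,r^{1-b}g_r),\qquad |g_r|\le C|u_r|\text{ on } B_1'.
\end{equation}
In particular, the trace inequality gives
\begin{equation}\label{tr}
\Big|\int_{B_1'}g_r\phi\,dx\Big|\le C\|u_r\|_1\|\phi\|_1\qquad\text{for all }\phi\in H^1(B_1^+;y^b).
\end{equation}
Define $z(r)\in\ell^2$ by
\[
z(r)\coloneqq\big(\omega_j\langle u_r,P_j\rangle,\ \omega_j^{-1}\langle v_r,P_j\rangle\big)_j .
\]
By \eqref{ON}, these are the coordinates of $\widehat U_r\coloneqq(\widehat{u_r},\widehat{v_r})$ in a $\|\cdot\|$-orthonormal system. In particular, $|z(r)|=\|\widehat U_r\|$.

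\noindent\textbf{Step 1:} (\emph{The coefficients control the solution}) Test the two equations in \eqref{scaled} with $u_r-\widehat{u_r}$ and $v_r-\widehat{v_r}$, respectively. By \eqref{proj} and \eqref{tr},
\[
\|u_r-\widehat{u_r}\|_1\le Cr^2\|v_r\|_0,\qquad \|v_r-\widehat{v_r}\|_1\le Cr^{1-b}\|u_r\|_1 .
\]
Since $1-b<2$, it follows that for small $r$
\begin{equation}\label{close}
\|U_r-\widehat U_r\|\le Cr^{1-b}\|U_r\|,\qquad\text{and hence}\qquad \tfrac12\|U_r\|\le|z(r)|\le2\|U_r\| .
\end{equation}
If $z(r)=0$ for such an $r$, then $u$ vanishes on an open set. But $u$ is real analytic in the open half-ball, where $\Delta_b^2$ is elliptic with analytic coefficients \cite[Theorem 8.6.1]{H}. As $u\not\equiv0$, we conclude that $z(r)\ne0$.

\noindent\textbf{Step 2:} (\emph{The differential inequality}) For $w=u$ or $w=v$, the function $r\mapsto\langle w_r,P_j\rangle$ is locally absolutely continuous, and $r\frac d{dr}\langle w_r,P_j\rangle=\langle\partial_\nu w_r,P_j\rangle$. Green's formula holds for a.e.\ $r$, as one sees by testing the equation with $P_j$ times radial cut-off functions. Together with \eqref{euler} and \eqref{scaled}, it gives
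\begin{align*}
r\frac d{dr}\langle u_r,P_j\rangle&=k_j\langle u_r,P_j\rangle+r^2(v_r,P_j)_0,\\
r\frac d{dr}\langle v_r,P_j\rangle&=k_j\langle v_r,P_j\rangle+r^{1-b}\int_{B_1'}g_rP_j\,dx .
\end{align*}
Thus $z$ solves a system of the form in Lemma~\ref{ode}, with
\[
e(r)=\Big(r^2(v_r,\omega_jP_j)_0,\ r^{1-b}\int_{B_1'}g_r\frac{P_j}{\omega_j}\,dx\Big)_j .
\]
Apply Bessel's inequality to the two systems in \eqref{ON}, using \eqref{tr} for the second family of coordinates. With \eqref{close}, we obtain
\[
|e(r)|\le r^2\|v_r\|_0+Cr^{1-b}\|u_r\|_1\le Cr^{1-b}|z(r)| .
\]
Fix a small $r_0$ with $Cr_0^{1-b}\le1/8$, and apply Lemma~\ref{ode} to $z(r_0\,\cdot)$ with $\e=\min\{1,1-b\}$. We find an integer $\mu\ge0$ and $P,Q\in\Pp_\mu$, not both zero, with $\|\widehat U_r-r^\mu(P,Q)\|=O(r^{\mu+\delta})$. By \eqref{close}, $\|U_r\|=O(r^\mu)$ and
\begin{equation}\label{exp}
\|r^{-\mu}U_r-(P,Q)\|=O(r^\delta).
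\end{equation}

\noindent\textbf{Step 3:} (\emph{Stronger norms}) Let $S(r)\coloneqq r^{-\mu}\|u_r\|_{C^1(B_1^+)}$. Proposition~\ref{lin} $(ii)$, applied to the pair $(u_r,r^2v_r)$ in $B_{1/2}^+$, gives
\[
S(r/2)\le C+Cr^{3-b}S(r)\le C+\tfrac12S(r)
\]
for all $r$ up to some $r_1>0$. Since $S$ is bounded on $[r_1/2,r_1]$, it is bounded on $(0,r_1]$. Consequently $\|g_r\|_{L^\infty(B_1')}=O(r^\mu)$. If \eqref{H4} holds, then also $\|g_r\|_{C^{0,1}(B_1')}=O(r^\mu)$.

Now $r^{-\mu}v_r-Q$ has data $(0,r^{1-b-\mu}g_r)$. By \eqref{exp} and Proposition~\ref{lin} $(i)$, it is $O(r^\delta)$ in $H^1(B_{1/2}^+;y^b)$ and in $C^\sigma(B_{1/2}^+)$. If $b=0$ and \eqref{H4} holds, part $(iii)$ gives the same bound in $C^{1,\alpha}(B_{1/2}^+)$. Likewise, part $(ii)$ applied to the pair $(r^{-\mu}u_r-P,\,r^{2-\mu}v_r)$ shows that $r^{-\mu}u_r-P$ is $O(r^\delta)$ in $C^{2+\sigma}(B_{1/2}^+)$. This proves the convergence statements for $R=1/2$. Since $P$ and $Q$ are homogeneous, replacing $r$ by $2Rr$ proves them for every $R$.

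Finally, $N_0^{X_0}(r)$ is the frequency of $r^{-\mu}U_r$ at radius $1$. By \eqref{conv} and \eqref{euler},
\[
\lim_{r\to0^+}N_0^{X_0}(r)=\frac{\int_{B_1^+}y^b(|\nabla P|^2+|\nabla Q|^2)\,dX}{\langle P,P\rangle+\langle Q,Q\rangle}=\mu .\qedhere
\]
\end{proof}

\section{The free boundary}\label{sec:fb}
In \cite[Theorem 8.4]{DG}, the singular free boundary points of frequency $\mu\ge1$ are stratified for $b\le0$, provided that $n\le3$ or $\mu<4/(n-3)$. The rate in \eqref{conv} lets us run the Whitney extension argument of Garofalo and Petrosyan \cite{GP} without these restrictions.

Let $Z_\mu$ be the set of all points of $B_1'$ with frequency $\mu$. For $X_0\in Z_\mu$, let $V_{X_0}\coloneqq(P,Q)$ be the blow-up, and set
\[
d(X_0)\coloneqq\dim\{\xi\in\RR^n:\xi\cdot\nabla_xV_{X_0}(\cdot,0)\equiv0\}.
\]
This number does not exceed the dimension used in \cite{DG}, which is the smaller of the dimensions computed from $P$ and from $Q$ separately.

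\begin{cor}
Under the assumptions of Theorem~\ref{BU}, let $\mu\ge1$. Then $d(X_0)\le n-1$ on $Z_\mu$, and each set $\{X_0\in Z_\mu:d(X_0)=d\}$ is covered by countably many $d$-dimensional $C^{1,\delta}$ manifolds.
\end{cor}

\begin{proof}
A nonzero element of $\Pp_\mu$ cannot vanish on $\{y=0\}$. Otherwise its lowest term in $y$ would be $y^{2l}q(x)$ with $l\ge1$, and its image under $\Delta_b$ would contain the nonzero term $2l(2l-1+b)y^{2l-2}q(x)$. Hence $V_{X_0}(\cdot,0)$ is not constant, and $d(X_0)\le n-1$.

By \eqref{conv}, $Z_\mu$ is a countable union of sets $E$ with the following property: there is $j\in\NN$ such that $\operatorname{diam}E\le1/(2j)$ and
\[
|U(X)-V_{X_0}(X-X_0)|\le j|X-X_0|^{\mu+\delta}\qquad\text{for } X_0\in E,\ X\in B_{1/j}^+(X_0).
\]
Let $X_0,X_1\in E$ and $\rho\coloneqq|X_0-X_1|$. The polynomial $V_{X_0}(\cdot-X_0)-V_{X_1}(\cdot-X_1)$ is bounded by $C\rho^{\mu+\delta}$ on $B_\rho^+(X_1)$. Its derivatives of order $l$ at $X_1$ are therefore bounded by $C\rho^{\mu+\delta-l}$. Taking $l=\mu-1$ and $l=\mu$, we see that the linear maps $L_{X_0}\coloneqq D_x^{\mu-1}V_{X_0}(\cdot,0)$ satisfy
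\[
|L_{X_0}(X_1-X_0)|\le C\rho^{1+\delta},\qquad |L_{X_0}-L_{X_1}|\le C\rho^\delta .
\]
These bounds extend to $\overline E$ by continuity. Whitney's theorem \cite[Chapter VI]{S} then gives a $C^{1,\delta}$ map $\Phi$ on $\RR^n$ with $\Phi(X_0)=0$ and $D\Phi(X_0)=L_{X_0}$ for all $X_0\in E$. The kernel of $L_{X_0}$ is the space in the definition of $d(X_0)$. So $n-d(X_0)$ components of $\Phi$ have independent gradients at $X_0$. By the implicit function theorem, near $X_0$ the set $E$ lies in a $C^{1,\delta}$ manifold of dimension $d(X_0)$.
\end{proof}

\begin{rmk}
Theorem~\ref{BU} shows that there are no points of infinite frequency, which settles one of the questions in \cite[Remark 8.5]{DG}. The other question there, on singular free boundary points of frequency zero, is not addressed by our argument. We also do not reprove the almost-monotonicity formulas of \cite{DG}, which are not part of the statements of its two main theorems.
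\end{rmk}

\end{document}
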